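\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sdp}{\mathrm{sdp}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{The Exact Hardness of Approximating $\ell_p\to\ell_q$ Matrix Norms
for $q\le 2\le p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $p\to q$ norm of a real matrix $A$ is the maximum of $\|Ax\|_q$ over
$\|x\|_p\le 1$. For $1\le q\le 2\le p\le\infty$, a standard convex relaxation
approximates it within a constant $K_{p,q}$. We prove that approximating it
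within $K_{p,q}-\eps$ is NP-hard for every $\eps>0$, so the relaxation is
optimal throughout this range. The same holds for mixed norms built from
arbitrary fixed finite-dimensional normed spaces, provided
$(p,q)\neq(2,2)$. The reduction starts from the recently proved Unique Games
Theorem and extends the argument of Raghavendra and Steurer for the
$\infty\to1$ norm.
\end{abstract}

\section{Introduction}

For $1\le p,q\le\infty$, the $p\to q$ norm of a real matrix $A$ is
$\max\{\|Ax\|_q:\|x\|_p\le1\}$. For $p=q=2$ it is the largest singular value.
For $(p,q)=(\infty,1)$, computing it is the Grothendieck problem, which
includes computing the cut norm~\cite{AN}. Throughout, exponents are fixed
and are rational or infinite, and $p'$ denotes the exponent conjugate to $p$.

We study the range $q\le2\le p$. Put $r=q'$, so that $p,r\ge2$. After
transposing $A$, the problem is to maximize $\sum_{i,j}A_{ij}x_iy_j$ subject
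to $\|x\|_p\le1$ and $\|y\|_r\le1$. Replace the numbers $x_i,y_j$ by vectors,
their products by inner products, and their absolute values by Euclidean
lengths. This gives a convex relaxation, studied by Nesterov~\cite{Nes}.
Let $K_{p,q}$ be its integrality gap, that is, the supremum over all matrices
of the ratio between the relaxed and the true optimum. Then $K_{\infty,1}$ is
Grothendieck's constant $K_G$, and $K_{p,q}\le K_G$ in general.

Can an efficient algorithm beat the natural relaxation? For vertex cover in
$k$-uniform hypergraphs, where the natural factor is $k$, the multilayered
PCP of Dinur, Guruswami, Khot and Regev~\cite{DGKR} gave hardness
$k-1-\eps$. That problem is now closed: Karthik and Minzer~\cite{KM} obtained
$k-\eps$ for $k\ge4$, and the Unique Games Theorem~\cite{UG} together
with~\cite{KR} gives $k-\eps$ for all $k\ge2$. With Raghavendra's
theorem~\cite{Rag}, the Unique Games Theorem also settles constraint
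satisfaction problems over a fixed domain. Matrix norms with a finite
exponent are outside that framework, because the variables are real numbers
tied together by a global constraint. In this paper we answer the question
for them.

\subsection*{Previous Hardness Results}

Bhaskara and Vijayaraghavan~\cite{BV} ruled out every constant factor when
$1<q\le p<\infty$ and $2\notin[q,p]$. In our range, the exact threshold was
known in special cases. Write $\gamma_a=(\E|Z|^a)^{1/a}$ for a standard
Gaussian $Z$. If $p=2$ or $q=2$, the threshold is $1/(\gamma_{p'}\gamma_q)$;
see \cite{GRSW,BRS,BGGLT1}. For $(p,q)=(\infty,1)$, Raghavendra and
Steurer~\cite{RS} proved hardness $K_G-\eps$ under the Unique Games
Conjecture~\cite{Khot}, and this is now unconditional.

For general $q<2<p$, Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani proved
hardness $1/(\gamma_{p'}\gamma_q)-\eps$~\cite{BGGLT1}, and showed that
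$K_{p,q}$ is less than $1.15$ times this bound~\cite{BGGLT2}. As far as we
know, the threshold had not been determined for any pair $q<2<p$ other than
$(\infty,1)$, even conditionally.

\subsection*{Our result and techniques}

\begin{theorem}\label{thm:intro}
Let $1\le q\le2\le p\le\infty$. It is NP-hard to approximate the $p\to q$
norm within any constant factor smaller than $K_{p,q}$. If $q<2<p$, then
$K_{p,q}>1/(\gamma_{p'}\gamma_q)$.
\end{theorem}

We prove a more general statement, Theorem~\ref{thm:main}. There each $x_i$
lies in a fixed finite-dimensional normed space $X$, each $y_j$ lies in
another such space $Y$, and the entries $A_{ij}$ are matrices. It gives the
exact threshold for operator norms from $\ell_p(X)$ to $\ell_q(Y^*)$.

The overall method is that of Raghavendra and Steurer~\cite{Rag,RS}. We turn
an integrality gap instance into a dictatorship test, and compose the test
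with a unique game as in~\cite{KKMO}. What has to be added is a treatment of
tables that are bounded only on average. Kindler, Naor and
Schechtman~\cite{KNS} met this difficulty for quadratic forms on $\ell_p$.
We deal with it in three steps.
\begin{enumerate}
\item We use the invariance principle to produce a \emph{coupling}. The
Gaussian version of a table is replaced by a nearby random variable that has
exactly the distribution of the smoothed table. It therefore obeys the same
norm constraint, whatever the norm is.
\item We show that the test is sound when just \emph{one} of its two
arguments has low influences. This allows one of $p,r$ to equal $2$.
\item On a side whose exponent exceeds $2$, the unusually large tables carry
little $L_2$ mass. We discard them before decoding.
\end{enumerate}

\subsection*{Scope of the result}

Our theorem extends an existing method and does not supply a new outer
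verifier. It falls short of the larger questions that remain open after the
Unique Games Theorem, such as the Small Set Expansion Hypothesis and the
NP-hardness of approximating the $2\to4$ norm. It also does not cover mixed
norms with $p=r=2$. For scalars that case is trivial, since $K_{2,2}=1$. As
with $K_G$, we identify the threshold without finding its numerical value.

\subsection*{Organization}

Section~\ref{sec:inv} proves the coupling lemma. Section~\ref{sec:test}
states the Unique Games Theorem, defines the relaxation and builds the test.
Section~\ref{sec:red} gives the reduction. Section~\ref{sec:strict} proves
the strict inequality in Theorem~\ref{thm:intro}.

\section{Functions with Low Influences}\label{sec:inv}

Let $\Omega$ be a finite probability space in which every point has positive
probability. Fix an orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_D$ of
$L_2(\Omega)$. Every $f:\Omega^R\to\R^d$ has an expansion
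\[
f(\omega)=\sum_{\alpha\in\{0,\dots,D\}^R}\hat f(\alpha)
\prod_{a=1}^R\chi_{\alpha_a}(\omega_a).
\]
The \emph{degree} $|\alpha|$ of a term is the number of nonzero entries of
$\alpha$. The \emph{Gaussian version} of $f$ is
\[
\tilde f(z)=\sum_\alpha\hat f(\alpha)\prod_{a=1}^R z_{a,\alpha_a},
\]
where $z_{a,0}=1$ and the other $z_{a,k}$ are independent standard Gaussians.
Thus $\E\|\tilde f\|_2^2=\E\|f\|_2^2$.

Fix a noise rate $\nu\in(0,1)$. Let $T$ be the operator that resamples each
coordinate independently with probability $\nu$ and takes the expectation.
It multiplies $\hat f(\alpha)$ by $(1-\nu)^{|\alpha|}$. By Jensen's
inequality it is a contraction on $L_p(\Omega^R;X)$ for every norm $X$ on
$\R^d$.

\begin{definition}
The (noisy) influence of coordinate $a$ on $f$ is
\[
\Inf_a(f)=\sum_{\alpha:\alpha_a\ne0}(1-\nu)^{2|\alpha|}\|\hat f(\alpha)\|_2^2 .
\]
\end{definition}

The influence is a convex function of $f$ and is at most $\E\|f\|_2^2$. Since
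$k(1-\nu)^{2k}\le1/\nu$ for all $k$,
\begin{equation}\label{eq:total}
\sum_a\Inf_a(f)\le\frac1\nu\E\|f\|_2^2 .
\end{equation}

We need hypercontractivity and the invariance principle of Mossel, O'Donnell
and Oleszkiewicz, in the following qualitative form.

\begin{theorem}[\cite{MOO}; see also {\cite[Chapters 9--11]{OD}}]\label{thm:moo}
Fix $\Omega$ and $k$. Let $P_n:\Omega^{R_n}\to\R$ have degree at most $k$,
with $\sup_n\E P_n^2<\infty$. Then the fourth moments of $P_n$ and of
$\tilde P_n$ are bounded uniformly in $n$. If moreover
$\max_a\sum_{\alpha:\alpha_a\neq0}\hat P_n(\alpha)^2\to0$, then
$\E\Psi(P_n)-\E\Psi(\tilde P_n)\to0$ for every smooth $\Psi$ with bounded
third derivative.
\end{theorem}

For random vectors $\xi,\xi'$ in $\R^d$, let $W_2(\xi,\xi')$ be the minimum of
$(\E\|\xi-\xi'\|_2^2)^{1/2}$ over all couplings of their distributions. This
is a metric on distributions with finite second moment. Weak convergence with
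uniformly bounded fourth moments implies convergence in
$W_2$~\cite[Theorem 6.9]{Vil}. The next lemma is the main tool of this
section.

\begin{lemma}\label{lem:couple}
For all $\Omega,d,\nu$ and $\delta>0$ there is $\tau>0$, independent of $R$,
with the following property. If $f:\Omega^R\to\R^d$ satisfies
$\E\|f\|_2^2\le1$ and $\max_a\Inf_a(f)\le\tau$, then
$W_2(Tf,\widetilde{Tf})\le\delta$.
\end{lemma}

\begin{proof}
Choose $k$ with $(1-\nu)^k\le\delta/3$, and let $P$ be the part of $Tf$ of
degree at most $k$. Both $Tf-P$ and its Gaussian version have $L_2$ norm at
most $\delta/3$. So it suffices to show that $W_2(P,\tilde P)\le\delta/3$ when
$\tau$ is small enough.

If not, there are counterexamples $P_n$ with $\tau_n\to0$. By
Theorem~\ref{thm:moo}, $P_n$ and $\tilde P_n$ have uniformly bounded fourth
moments. Pass to a subsequence along which both sequences of distributions
converge weakly, and hence in $W_2$. For $w\in\R^d$, apply
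Theorem~\ref{thm:moo} to $\ip{w,P_n}$ with $\Psi=\cos$ and $\Psi=\sin$. This
shows that the two limits have the same characteristic function. Therefore
$W_2(P_n,\tilde P_n)\to0$, a contradiction.
\end{proof}

\section{The Outer Verifier and the Test}\label{sec:test}

\subsection{Starting Point: The Unique Games Theorem}

A unique game consists of a bipartite graph $(U,V,E)$, which we take to have
no isolated vertices, and a bijection $\pi_e$ of $[R]=\{1,\dots,R\}$ for each
edge. A labeling $L:U\cup V\to[R]$ satisfies $e=(u,v)$ if
$L(u)=\pi_e(L(v))$. The value of the game is the largest fraction of edges
satisfied by a labeling.

\begin{theorem}[Unique Games Theorem \cite{UG}]\label{thm:ug}
For every $\eta\in(0,1/2)$ there is an $R$ such that, given a unique game with
alphabet $[R]$, it is NP-hard to tell which of the following holds.
\begin{itemize}
\item {\bf Yes:} The value is at least $1-\eta$.
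\item {\bf No:} The value is at most $\eta$.
\end{itemize}
\end{theorem}

\subsection{The Relaxation}

Fix normed spaces $X=(\R^d,\|\cdot\|_X)$ and $Y=(\R^{d'},\|\cdot\|_Y)$, and
exponents $p,r\in[2,\infty]$. An instance is a block matrix
$A=(A_{ij})_{i\in I,j\in J}$, where $I,J$ are disjoint finite sets and each
block has size $d\times d'$. For $x\in X^I$, let $\|x\|_{p,X}$ be the $\ell_p$
norm of $(\|x_i\|_X)_{i\in I}$, and define $\|y\|_{r,Y}$ likewise. Put
\[
\opt(A)=\max\Big\{\sum_{i,j}x_i^{\top}A_{ij}y_j\ :\
\|x\|_{p,X}\le1,\ \|y\|_{r,Y}\le1\Big\}.
\]
Let $\mathcal C_X$ be the convex hull of $\{ww^{\top}:\|w\|_X\le1\}$, and define
$\mathcal C_Y$ likewise.

\begin{definition}
A \emph{vector solution} is a positive semidefinite block matrix $\Sigma$,
indexed by $I\cup J$, together with numbers $s_h\ge0$ for $h\in I\cup J$, such
that
\[
\|(s_i)_{i\in I}\|_p\le1,\qquad\|(s_j)_{j\in J}\|_r\le1,\qquad
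\Sigma_{hh}\preceq s_h^2M_h\quad(h\in I\cup J)
\]
for some $M_i\in\mathcal C_X$ $(i\in I)$ and $M_j\in\mathcal C_Y$ $(j\in J)$. Its
\emph{value} is $\sum_{i,j}\mathrm{tr}(A_{ij}^{\top}\Sigma_{ij})$. Let
$\sdp(A)$ be the largest value of a vector solution, and let
\[
K=K(X,Y,p,r)=\sup_{A\ne0}\ \sdp(A)/\opt(A).
\]
\end{definition}

For $X=Y=\R$ this is the relaxation of the introduction, and $K=K_{p,r'}$. We
first record the algorithmic side.

\begin{lemma}\label{lem:alg}
We have $1\le K<\infty$. For every $\eps>0$, the number $\opt(A)$ can be
approximated within factor $K+\eps$ in polynomial time.
\end{lemma}

\begin{proof}
A feasible pair $(x,y)$ gives a rank-one vector solution, so
$\opt(A)\le\sdp(A)$.

Conversely, take a vector solution and omit the indices with $s_h=0$. The
entries of the blocks $\Sigma_{ij}/(s_is_j)$ are inner products of vectors
whose lengths are bounded in terms of $X$ and $Y$. Grothendieck's inequality
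gives $\sigma_i\in\{\pm1\}^d$ and $\sigma_j\in\{\pm1\}^{d'}$ for which
$\sum s_is_j\sigma_i^{\top}A_{ij}\sigma_j$ is at least a constant times the
value. The vectors $s_h\sigma_h$ are feasible after scaling by a constant.
Hence $K<\infty$.

To compute $\sdp(A)$, approximate the two unit balls by fixed symmetric
rational polytopes. This changes $\sdp(A)$ by a factor as close to $1$ as we
wish. Let $w_1,\dots,w_N$ be the vertices of the polytope for $X$. If
$w=\sum_k\lambda_kw_k$ is a convex combination, then
$ww^{\top}\preceq\sum_k\lambda_kw_kw_k^{\top}$. So the constraints for $I$
become
\[
\Sigma_{ii}\preceq\sum_k\lambda_{ik}w_kw_k^{\top},\qquad\lambda_{ik}\ge0,\qquad
\Big\|\Big(\sum_k\lambda_{ik}\Big)_{i\in I}\Big\|_{p/2}\le1,
\]
and similarly for $J$. As $p,r\ge2$, this is a bounded convex program, which
the ellipsoid method solves to any inverse polynomial additive error after $A$
is scaled to have largest entry $1$ in absolute value. That suffices, since
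$\sdp(A)$ is then at least a positive constant.
\end{proof}

\subsection{From a Gap Instance to a Test}

Fix $0<c<K$. Choose a rational $A$ with $\opt(A)\le1$ and a vector solution
of value greater than $c$. Write each $M_h$ as a finite convex combination of
matrices $ww^{\top}$ with $w$ in the unit ball. By an arbitrarily small change
we can make $\Sigma$ and all $M_h$ positive definite and all inequalities
strict. We can then make all the data rational. Finally, we enlarge the
diagonal blocks until $\Sigma_{hh}=s_h^2M_h$. This last step preserves
positive semidefiniteness and the value. Let $c_0\ge c$ be the resulting
value.

Draw $w$ according to the convex combination for $M_h$, and output $\pm s_hw$
with a uniform sign. This defines a finite probability space $\Omega_h$ and a
random vector $\xi_h$ on it with
\[
\E\xi_h=0,\qquad\E\xi_h\xi_h^{\top}=\Sigma_{hh},\qquad\|\xi_h\|\le s_h ,
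\]
where the norm is that of $X$ or $Y$ as appropriate. Fix an orthonormal basis
of $L_2(\Omega_h)$ by Gram--Schmidt, starting from the constant function. Let
$\chi^h$ be the column vector of its nonconstant members, and write
$\xi_h=Q_h\chi^h$ for a matrix $Q_h$.

We now correlate the Gaussian versions of these spaces. Let
$(\zeta_h)_{h\in I\cup J}$ be a centered Gaussian vector with covariance
$\Sigma$. Let $n_h$ be standard Gaussian vectors, independent of each other
and of $\zeta$. Put
\[
z^h=Q_h^+\zeta_h+(\mathrm{Id}-Q_h^+Q_h)n_h ,
\]
where $Q_h^+$ is the pseudoinverse. Since $Q_hQ_h^{\top}=\Sigma_{hh}$, each
$z^h$ is a standard Gaussian vector, and $Q_hz^h=\zeta_h$. Take $R$
independent copies of the whole family $(z^h)_h$. From now on, the Gaussian
version of a function on $\Omega_h^R$ is evaluated at the $R$ copies of $z^h$.

A \emph{left table} is a tuple $F=(F_i)_{i\in I}$ with $F_i:\Omega_i^R\to X$. A
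\emph{right table} is a tuple $G=(G_j)_{j\in J}$ with $G_j:\Omega_j^R\to Y$. Put
\[
\|F\|=\Big(\sum_i\E\|F_i\|_X^p\Big)^{1/p},\qquad
\|G\|=\Big(\sum_j\E\|G_j\|_Y^r\Big)^{1/r},
\]
with a maximum in the case of an infinite exponent. Also put
$\|F\|_2^2=\sum_i\E\|F_i\|_2^2$ and $\Inf_a(F)=\sum_i\Inf_a(F_i)$, and likewise
for $G$. The test is the bilinear form
\[
B(F,G)=\E\sum_{i,j}\big(\widetilde{TF_i}\big)^{\top}A_{ij}\,\widetilde{TG_j}.
\]
As $p,r\ge2$, there is a constant $C\ge1$, depending only on $A,X,Y$, such that
$\|F\|_2\le C\|F\|$, $\|G\|_2\le C\|G\|$, and the spectral norm of $A$ is at
most $C$. Consequently
\begin{equation}\label{eq:crude}
|B(F,G)|\le C\|TF\|_2\|TG\|_2\le C^3\|F\|\,\|G\| .
\end{equation}

For $a\in[R]$, the \emph{dictator} tables are $F^a_i(\omega)=\xi_i(\omega_a)$ and
$G^a_j(\omega)=\xi_j(\omega_a)$. They have norm at most $1$. The Gaussian
version of $TF^a_i$ is $1-\nu$ times the $a$th copy of $\zeta_i$, and similarly
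on the right. Therefore
\begin{equation}\label{eq:dict}
B(F^a,G^b)=\begin{cases}(1-\nu)^2c_0&\text{if }a=b,\\0&\text{otherwise.}\end{cases}
\end{equation}
The next lemma assumes nothing about the influences of the left table.

\begin{lemma}\label{lem:test}
For all $\nu$ and $\eps>0$ there is $\tau>0$, independent of $R$, such that if
$\|F\|\le1$, $\|G\|\le1$ and $\max_a\Inf_a(G)\le\tau$, then $B(F,G)\le1+\eps$.
\end{lemma}

\begin{proof}
Let $\delta=\eps/(3C^2)$. Apply Lemma~\ref{lem:couple} to each of the finitely
many spaces $\Omega_h$, after dividing the functions by $C$. We get $\tau_0>0$
such that every table $H$, left or right, with norm at most $1$ and all
influences at most $\tau_0$ satisfies
\begin{equation}\label{eq:w}
\sum_hW_2(TH_h,\widetilde{TH_h})^2\le\delta^2 .
\end{equation}

We first remove the influential coordinates of $F$. Let
$S=\{a:\Inf_a(F)>\tau_0\}$. By~\eqref{eq:total}, $|S|\le C^2/(\nu\tau_0)$. Let
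$F'$ and $G'$ be obtained from $F$ and $G$ by averaging over the coordinates
in $S$. Then $\|F'\|\le1$, and all influences of $F'$ are at most $\tau_0$.
Every term of $F-F'$ involves a coordinate in $S$, and no term of $G'$ does.
The $R$ Gaussian copies are independent and centered, so $B(F-F',G')=0$.
By~\eqref{eq:crude},
\[
|B(F,G)-B(F',G)|=|B(F-F',G-G')|\le C^2\Big(\sum_{a\in S}\Inf_a(G)\Big)^{1/2}
\le C^2\sqrt{|S|\tau}.
\]
Choose $\tau\le\tau_0$ so small that this is at most $C^2\delta$.

Now~\eqref{eq:w} applies to both $F'$ and $G$. Enlarge the Gaussian
probability space as follows. For each $i$, given the value of
$\widetilde{TF'_i}$, sample $x_i$ from the conditional distribution in an
optimal coupling with $TF'_i$. Sample each $y_j$ from $\widetilde{TG_j}$ in the
same way. Then $x_i$ has the distribution of $TF'_i$, and $y_j$ has that of
$TG_j$. The random vectors $x$ and $y$ are within $L_2$ distance $\delta$ of
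$\widetilde{TF'}$ and $\widetilde{TG}$, respectively. All four have $L_2$ norm at
most $C$. Hence
\[
B(F',G)\le\E\sum_{i,j}x_i^{\top}A_{ij}y_j+2C^2\delta
\le\E\big[\|x\|_{p,X}\|y\|_{r,Y}\big]+2C^2\delta ,
\]
where the second step applies $\opt(A)\le1$ at every sample point.

For finite $p$, the quantity $\E\|x\|_{p,X}^p=\sum_i\E\|x_i\|_X^p$ depends only on
the distributions of the individual $x_i$. So it equals $\|TF'\|^p\le1$. For
$p=\infty$, we have $\|x\|_{p,X}\le1$ almost surely. In both cases
$\E\|x\|_{p,X}^2\le1$, and in the same way $\E\|y\|_{r,Y}^2\le1$. By
Cauchy--Schwarz, $B(F,G)\le1+3C^2\delta=1+\eps$.
\end{proof}

\section{The Matrix Construction}\label{sec:red}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X,Y$ be finite-dimensional real normed spaces, and let
$p,r\in[2,\infty]$, not both equal to $2$. It is NP-hard to approximate
$\opt$ within any constant factor smaller than $K(X,Y,p,r)$.
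\end{theorem}

By Lemma~\ref{lem:alg}, the factor is best possible. The case $X=Y=\R$ is the
first assertion of Theorem~\ref{thm:intro}, which is vacuous for $p=q=2$.

\begin{proof}
Transposing if necessary, assume $r>2$. Fix $0<c<K$, and take $A$ and $C$ as in
Section~\ref{sec:test}. Let $\eps\in(0,1/2)$ be rational. We choose the other
parameters in the following order.
\begin{itemize}
\item Put $\nu=\eps$, let $\tau$ be given by Lemma~\ref{lem:test}, and put
$\kappa=\tau\eps^2$.
\item If $r<\infty$, choose $M\ge1$ with $C^3M^{1-r/2}\le\eps$. If $r=\infty$, put
$M=1$.
\item Choose $0<\eta\le\eps$ with
$\displaystyle\eta\le\frac{\nu\kappa^2}{4C^4M^4}\Big(\frac{\eps}{C^3M}\Big)^2$.
\end{itemize}
Take a unique game from Theorem~\ref{thm:ug} with this $\eta$. Below,
$e=(u,v)$ is a uniformly random edge, and $u$ and $v$ have the induced
distributions.

\medskip\noindent{\sc Variables.}
For each $u\in U$ we have a left table $F_u$, and for each $v\in V$ a right
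table $G_v$. The norm constraints are
\begin{equation}\label{eq:norms}
\E_u\|F_u\|^p\le1,\qquad\E_v\|G_v\|^r\le1,
\end{equation}
again with a maximum for an infinite exponent. In particular,
$\E_u\|F_u\|^2\le1$ and $\E_v\|G_v\|^2\le1$.

\medskip\noindent{\sc Objective.}
For a bijection $\pi$ of $[R]$ and a right table $G$, define $\pi G$ by
$(\pi G)_j(\omega)=G_j(\omega_{\pi(1)},\dots,\omega_{\pi(R)})$. Then
$\|\pi G\|=\|G\|$, $\pi G^b=G^{\pi(b)}$, and $\Inf_{\pi(b)}(\pi G)=\Inf_b(G)$. The
objective is
\[
\mathcal B=\E_{e=(u,v)}B(F_u,\pi_eG_v).
\]

To put this in the required form, substitute
\[
x_{u,i,\omega}=(\Pr[u]\Pr[\omega])^{1/p}F_{u,i}(\omega),\qquad
y_{v,j,\omega}=(\Pr[v]\Pr[\omega])^{1/r}G_{v,j}(\omega).
\]
The constraints~\eqref{eq:norms} become $\|x\|_{p,X}\le1$ and $\|y\|_{r,Y}\le1$,
and $\mathcal B$ becomes a bilinear form in $x$ and $y$. Its matrix has
$O(|U|+|V|)$ rows and columns. The entries are built from a fixed finite set of
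algebraic numbers and from rational powers of the vertex probabilities. So in
polynomial time we can round them to rationals while changing the optimum by
at most $\eps$. We analyze the exact form.

\begin{lemma}[Completeness]
If the game has value at least $1-\eta$, then some tables
satisfying~\eqref{eq:norms} have $\mathcal B\ge(1-\eps)^3c$.
\end{lemma}

\begin{proof}
Let $L$ be an optimal labeling, and take $F_u=F^{L(u)}$ and $G_v=G^{L(v)}$.
By~\eqref{eq:dict}, a satisfied edge contributes $(1-\nu)^2c_0$ and any other
edge contributes $0$.
\end{proof}

\begin{lemma}[Soundness]
If the game has value at most $\eta$, then all tables satisfying~\eqref{eq:norms}
have $\mathcal B\le1+4C^3\eps$.
\end{lemma}

\begin{proof}
Replace $G_v$ by $0$ whenever $\|G_v\|>M$. For $r=\infty$ this does nothing. For
$r<\infty$, by~\eqref{eq:crude} and Cauchy--Schwarz, it changes $\mathcal B$ by at
most
\[
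C^3\Big(\E_v\big[\|G_v\|^2\,\mathbf 1_{\|G_v\|>M}\big]\Big)^{1/2}
\le C^3M^{1-r/2}\le\eps .
\]
From now on $\|G_v\|\le M$ for all $v$.

Let $H_u$ be the average of $\pi_eG_v$ over the edges $e=(u,v)$ at $u$. Then
$\mathcal B=\E_uB(F_u,H_u)$. By convexity, $\|H_u\|\le M$ and $\E_u\|H_u\|^2\le1$.
Call $u$ \emph{bad} if $\Inf_a(H_u)>\kappa$ for some $a$, and let $\beta$ be the
probability that $u$ is bad.

\begin{claim}\label{cl:bad}
$\beta\le(\eps/(C^3M))^2$.
\end{claim}

\begin{proof}
Label each bad $u$ by a coordinate $a_u$ with $\Inf_{a_u}(H_u)>\kappa$. Label
each $v$ by a uniformly random element of
$\Lambda_v=\{b:\Inf_b(G_v)\ge\kappa/2\}$, if this set is nonempty. Label all other
vertices arbitrarily. By~\eqref{eq:total}, $|\Lambda_v|\le2C^2M^2/(\nu\kappa)$.

Let $u$ be bad. By convexity, the average of $\Inf_{\pi_e^{-1}(a_u)}(G_v)$ over
the edges at $u$ exceeds $\kappa$. Each of these influences is at most $C^2M^2$.
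So $\pi_e^{-1}(a_u)\in\Lambda_v$ for at least a $\kappa/(2C^2M^2)$ fraction of the
edges at $u$. The expected fraction of satisfied edges is therefore at least
$\beta\nu\kappa^2/(4C^4M^4)$. It is also at most $\eta$, and the claim follows
from the choice of $\eta$.
\end{proof}

By~\eqref{eq:crude}, Cauchy--Schwarz and Claim~\ref{cl:bad}, the bad vertices
contribute at most $C^3M\sqrt\beta\le\eps$ to $\mathcal B$.

Suppose $u$ is not bad. If $\|H_u\|\ge\eps$, then all influences of
$H_u/\|H_u\|$ are at most $\kappa/\eps^2=\tau$, and Lemma~\ref{lem:test} applies.
If $\|H_u\|<\eps$, we use~\eqref{eq:crude}. In both cases
\[
B(F_u,H_u)\le(1+\eps)\|F_u\|\,\|H_u\|+C^3\eps\|F_u\| .
\]
The expectation of the right side over all $u$ is at most $1+\eps+C^3\eps$.
Adding $\eps$ for the bad vertices and $\eps$ for the discarded tables gives the
lemma.
\end{proof}

After rounding, the ratio between the optimum in the Yes case and the optimum in
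the No case is at least
\[
\frac{(1-\eps)^3c-\eps}{1+4C^3\eps+\eps}.
\]
The constant $C$ does not depend on $\eps$, so this tends to $c$ as $\eps\to0$.
Since $c<K$ was arbitrary, the theorem follows.
\end{proof}

\section{Comparison with the Gaussian Bound}\label{sec:strict}

It remains to prove the second assertion of Theorem~\ref{thm:intro}. We use the
operator that Davie and Reeds introduced to bound $K_G$ from
below~\cite{Reeds}. Bhattiprolu, Lee and Tulsiani~\cite{BLT} used the same
perturbation to prove NP-hardness beyond $\pi/2$ for the $\infty\to1$ norm.

\begin{lemma}
If $p,r>2$, then $K(\R,\R,p,r)>1/(\gamma_{p'}\gamma_{r'})$.
\end{lemma}

\begin{proof}
Put $a=p'$ and $b=r'$, so that $a,b\in[1,2)$. Write $m_t=\E|Z|^t$ and
$\Gamma=\gamma_a\gamma_b$. Define
\[
f_0(z)=\mathrm{sign}(z)\,|z|^{a-1}/m_a^{1/p},\qquad
g_0(z)=\mathrm{sign}(z)\,|z|^{b-1}/m_b^{1/r}.
\]
Under the Gaussian measure, $\|f_0\|_p=\|g_0\|_r=1$, $\E Zf_0(Z)=\gamma_a$, and
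$\E Zg_0(Z)=\gamma_b$. The function $\log m_t$ is strictly convex, $m_2=1$, and
both $a$ and $b$ lie strictly between $a+b-2$ and $2$. Hence
\[
\ip{f_0,g_0}=\Gamma\,\frac{m_{a+b-2}\,m_2}{m_a\,m_b}=\Gamma+2\Delta
\]
for some $\Delta>0$. Note that $\Gamma+2\Delta\le1$.

Now work on $\R^N$ with the standard Gaussian measure. Let $\Pi$ be the
orthogonal projection onto the linear functions. Suppose $\|f\|_p\le1$ and
$\|g\|_r\le1$. Write $\Pi f=\alpha\ip{u,\cdot}$ and $\Pi g=\alpha'\ip{u',\cdot}$, with
unit vectors $u,u'$ and $\alpha,\alpha'\ge0$. H\"older's inequality gives
$\alpha\le\gamma_a$ and $\alpha'\le\gamma_b$, so $\ip{\Pi f,\Pi g}\le\Gamma$. We claim
that for some $\delta\in(0,1)$, independent of $N$,
\begin{equation}\label{eq:stab}
\ip{\Pi f,\Pi g}\ge\Gamma-\delta\quad\Longrightarrow\quad\ip{f,g}\ge\Gamma+\Delta .
\end{equation}

As $\delta\to0$, the hypothesis forces $\alpha\to\gamma_a$, $\alpha'\to\gamma_b$ and
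$\ip{u,u'}\to1$. Put $f_1=f_0(\ip{u,\cdot})$. If $p<\infty$, then
$\|(f+f_1)/2\|_p\ge(\alpha+\gamma_a)/(2\gamma_a)\to1$, and uniform convexity gives
$\|f-f_1\|_p\to0$. If $p=\infty$, then $|f-f_1|\le2$ and
$\E[\,|\ip{u,\cdot}|\,|f-f_1|\,]=\gamma_1-\alpha\to0$. In both cases
$\|f-f_1\|_2\to0$, uniformly in $N$. The same holds for $g$ and
$g_1=g_0(\ip{u',\cdot})$. Finally, $\ip{f_1,g_1}$ is a continuous function of
$\ip{u,u'}$ alone, and so it tends to $\Gamma+2\Delta$. This
proves~\eqref{eq:stab}.

Let $\lambda=\delta/2$ and $\Phi(f,g)=\ip{\Pi f,\Pi g}-\lambda\ip{f,g}$. Since
$|\ip{f,g}|\le1$, \eqref{eq:stab} gives
\[
\Phi(f,g)\le\max\{\Gamma-\delta+\lambda,\ \Gamma-\lambda(\Gamma+\Delta)\}
=(1-\lambda)\Gamma-\lambda\Delta .
\]
On the other hand, assign to each point $x\in\R^N$ the unit vector $x/\|x\|_2$,
on both sides. This vector solution has value
\[
\sum_{k=1}^N\Phi\Big(\frac{x_k}{\|x\|_2},\frac{x_k}{\|x\|_2}\Big)
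=\frac{(\E\|x\|_2)^2}{N}-\lambda ,
\]
which tends to $1-\lambda$ as $N\to\infty$.

To obtain finite matrices, restrict $\Phi$ to the functions that are constant on
the cells of a finite partition of $\R^N$. Absorb the measures of the cells into
the entries, as in Section~\ref{sec:red}. The upper bound on $\Phi$ still holds.
The cell averages of $x/\|x\|_2$ have length at most $1$ and, for suitable
partitions, are arbitrarily close to $x/\|x\|_2$ in $L_2$. They therefore give
vector solutions of nearly the same value. We conclude that
\[
K(\R,\R,p,r)\ge\frac{1-\lambda}{(1-\lambda)\Gamma-\lambda\Delta}>\frac1\Gamma .
\qedhere
\]
\end{proof}

\end{document}
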